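\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal paths and weight distributions with prescribed fluctuations from random walks with finite memory on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Doob transform provides the link weights that give prescribed mean values to the observables of a random walk at the least cost in relative entropy. It leaves no freedom to choose their fluctuations. We show that the means and an arbitrary positive-definite long-time covariance can be prescribed together, on any strongly connected network, by switching among Doob transforms with a memory of $n$ states, and we determine the price of doing so. Enhancing the fluctuations has an arbitrarily small excess cost at fixed $n$. For suppressing them, the least excess cost over all $n$-state protocols is of order $n^{-2/\lceil T\rceil}$, where $T$, assumed not to be an integer, is the sum of the fractional variance reductions along the principal directions. The exponent is therefore a staircase function of the target. For a single observable that deviates from its mean by zero or by plus or minus a fixed amount, such as a link current with zero mean, we obtain the exact prefactor in closed form, together with an asymptotically optimal protocol. The classical redundancy of dc-free binary codes is the end point of this trade-off curve.
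\end{abstract}

\maketitle

\section{Introduction}

A routing scheme on a network is judged by its regularity as well as by its average performance. The mean travel time and the mean load on a station matter, but so does the amount by which the accumulated time or load strays from its expected value. It is thus natural to ask for paths and link weights that realize given mean values and given fluctuations of several observables, while altering the natural dynamics as little as possible.

Guti\'errez and P\'erez-Espigares approached such questions through the large deviations of random walks \cite{gutierrez2021}. They bias the trajectories with one tilting parameter per observable, and read the paths and weights from the generalized Doob transform \cite{jack2010,chetrite2015a}. The parameters can be tuned to a mean value or to a fluctuation. However, once the means are chosen the parameters are fixed, and so are all the fluctuations. This limitation is not always removed by looking at other weights: in the first example of Ref.~\cite{gutierrez2021}, a ring with a shortcut, the mean path length determines the variance for every choice of weights.

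In this paper we solve the joint problem by allowing the weights to depend on a memory with $n$ states. We show that any positive-definite covariance can then be combined with any means accessible to the Doob transform, at a cost that tends to that of imposing the means alone. Our main results, Eqs.~(\ref{exact}) and (\ref{staircase}), say how fast it does so. Each consists of a construction and a lower bound that holds for all protocols with $n$ states, including those that update their memory at random. We begin with the ring, where the trade-off between cost, memory and precision is found exactly for large $n$. We then treat several observables on arbitrary networks, and finally currents. The derivations are given in the appendices.

We end this introduction with the closest earlier work. That the Doob transform minimizes the relative entropy at fixed means is known \cite{chetrite2015b}. This principle underlies recent numerical methods \cite{cloete2026} and has counterparts in control theory \cite{todorov2009} and randomized routing \cite{guex2018}. Le \emph{et al.}\ have recently optimized means and variances of first-passage costs on networks by gradient methods, for walks without memory \cite{le2026}. The two mechanisms that we use are also known. Feedback from an accumulated count freezes current fluctuations, as proposed by Brandes for an unbounded counter \cite{brandes2010} and later observed \cite{wagner2017}, whereas slow switching between regimes enhances them \cite{jordan2004}. Inverse-square laws appear in coding theory, for binary sequences whose running sum is confined to $n$ values \cite{chien1970,justesen1982}, and in the trade-off between power and delay in buffered communication \cite{berry2002}. The former is the zero-variance limit of our ring problem. Recent bounds relate control performance to information rates \cite{leighton2026}, and the precision of a waiting time to memory size \cite{olamaei2026}. To our knowledge, neither the optimal cost of a partial suppression with $n$ states nor the exponents for several observables have been obtained before.

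\section{Ensembles of cycles and weight distributions with memory}
\label{setting}

We consider a finite, strongly connected, directed network, and a random walk that jumps along each link $j\leftarrow i$ with probability $\Pi_{ji}>0$. It may be the standard random walk, the maximal entropy random walk, or any other. We choose a source node $0$ and mark one or more of the links that point to it. A \emph{cycle} $\omega$ is a walk that starts at the source and stops on first traversing a marked link. Paths from a source to a target are included, as in Ref.~\cite{gutierrez2021}, by marking a link from the target back to the source. Successive cycles are independent, and their probability $P(\omega)$ is the product of the transition probabilities along $\omega$.

The observables form a vector $O(\omega)\in\mathbb{R}^d$, obtained by adding increments $\hat o(j\leftarrow i)$ along the cycle. Examples are the length $\ell$ and the number of visits to an obstacle. Their cumulant generating function and the tilted distribution are
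\begin{equation}
\varphi(s)=\log\sum_\omega P(\omega)e^{-s\cdot O(\omega)},\qquad Q(\omega)=P(\omega)\,e^{-s\cdot O(\omega)-\varphi(s)}.
\label{tilt}
\end{equation}
These are the $x$- and $sx$-ensembles used for paths in Ref.~\cite{gutierrez2021}, and $Q$ is generated by the link weights of the Doob transform (see Appendix~\ref{appA}). We fix $s$ in the interior of the region where $\varphi$ is finite. The mean under $Q$ is $a=-\nabla\varphi(s)$, and the covariance $\Sigma$ is the Hessian of $\varphi$. We assume that $\Sigma$ is nonsingular, which only excludes redundant observables.

A \emph{protocol} with $n$ states works as follows. When the memory is in state $m$, a cycle is drawn from some distribution $P_m(\omega)$, with a length of finite variance. The memory then moves to a state $m'$, with probabilities that may depend on $m$ and $\omega$ in any way. The resulting chain of memory states is taken to be irreducible, with stationary probabilities $p_m$. We write $\av{\cdot}$ for stationary averages and $\av{\cdot}_m$ for averages conditioned on $m$. The design problem is to achieve
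\begin{equation}
\av{O}=a,\qquad \lim_{M\to\infty}\frac1M\operatorname{Cov}\Big[\sum_{t=1}^M O(\omega_t)\Big]=V
\label{target}
\end{equation}
for a given matrix $V$. The second quantity is the scaled fluctuation studied in Ref.~\cite{gutierrez2021}.

The cost of a protocol is the usual control cost \cite{todorov2009,chetrite2015b}, namely the mean Kullback-Leibler divergence $D$ between the dynamics applied and the natural one. By Eq.~(\ref{tilt}), for any protocol with mean $a$ it equals
\begin{equation}
\sum_m p_m D(P_m\|P)=I(a)+\eps,\qquad \eps=\sum_m p_m D(P_m\|Q),
\label{cost}
\end{equation}
where $I(a)=-s\cdot a-\varphi(s)$ is the rate function. Thus $I(a)$ is the price of the means, and the \emph{excess cost} $\eps$ is that of the fluctuations. It vanishes only if $P_m=Q$ for all $m$, in which case $V=\Sigma$. We denote by $\eps_n(V)$ the infimum of $\eps$ over all protocols with at most $n$ states that satisfy Eq.~(\ref{target}), and set it to infinity if there are none.

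This class is wide. It contains walkers that update their memory at every step, that is, Markov chains on $n$ copies of the network, with $m$ the copy in which a cycle starts. By the chain rule and the convexity of $D$, their step-by-step cost is at least (\ref{cost}), so our lower bounds apply to them. Our constructions need much less. Every $P_m$ in them is a Doob transform with a tilting parameter close to $s$, so that a protocol is a list of $n$ weight distributions and a rule for switching among them at the source.

It is convenient to measure fluctuations in units of those of the Doob transform, by means of
\begin{equation}
\xi=\Sigma^{-1/2}(O-a),\qquad R=\Sigma^{-1/2}V\Sigma^{-1/2}.
\end{equation}
Under $Q$, the vector $\xi$ has zero mean and covariance $\Id$. The eigenvalues $r_1,\dots,r_d$ of $R$ are the factors by which the variances must change along the principal directions.

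\section{Optimal paths with prescribed fluctuations}

\subsection{Exact cost of precision in directed rings}

The ring with a shortcut of Ref.~\cite{gutierrez2021} has two cycles, of lengths $7$ and $12$. A mean length of $9.5$ forces the shortcut to be taken half of the time, and any weights that do this give the variance $25/4$. Suppose that we want the same mean, with the variance reduced by a factor $r\in(0,1)$. Here $d=1$ and $\xi=\pm1$.

More generally, consider any network and any single observable such that $\xi$ only takes values in $\{-B,0,B\}$. In Appendix~\ref{appB} we prove that
\begin{equation}
\lim_{n\to\infty}n^2\,\eps_n(r\Sigma)=\frac{\Phi(r)}{B^2},\qquad 0<r<1.
\label{exact}
\end{equation}
The function $\Phi$ does not depend on the network. It is given in terms of a parameter $u\in(0,1)$ by
\begin{equation}
r=\frac{1+\pi u/2}{J'(u)},\qquad \Phi=\frac{u\,J(u)^3}{2J'(u)},\qquad J(u)=\frac{\arccos(-u)}{\sqrt{1-u^2}}-\frac{\pi}{2}.
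\label{Phi}
\end{equation}
The lower bound in fact requires only that $|\xi|\le B$. Every bounded observable obeys
\begin{equation}
\eps_n(r\Sigma)\ge\frac{\Phi(r)}{B^2n^2}-{\cal O}(n^{-3}),
\label{bounded}
\end{equation}
and Eq.~(\ref{exact}) shows that the constant cannot be improved for any $B\geq1$.

Expanding Eq.~(\ref{Phi}) at its two ends gives
\begin{equation}
\Phi(r)\simeq\frac{(1-r)^2}{8}\quad(r\to1),\qquad
\Phi(r)\simeq\frac{\pi^2}{2}\Big[1-3\Big(\frac{2+\pi}{2\pi}\Big)^{2/3}r^{1/3}\Big]\quad(r\to0).
\end{equation}
The second limit provides a check. Sequences of signs whose running sum is confined to $n$ values lose an entropy $-\log\cos[\pi/(n+1)]\simeq\pi^2/(2n^2)$ per symbol \cite{chien1970}, in agreement with $\Phi(0^+)=\pi^2/2$. The cube root shows that this classical value is a singular end point, so that tolerating a small residual variance saves a comparatively large part of the cost.

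The protocol that attains Eq.~(\ref{exact}) is a counter. In the ring, it may step up after a short cycle and down after a long one, and higher states make the shortcut slightly less likely. The changes in the weights are of order $1/n$. The counter is far from uniformly occupied, as each of its two extreme states retains a probability $1/[2J'(u)]$ when $n\to\infty$.

\subsection{Several constraints in arbitrary networks}

We now allow any number of observables, bounded or not, on any network. Let $V$ be positive definite, and define the total suppression
\begin{equation}
T=\sum_{i=1}^d\max(1-r_i,0),
\label{T}
\end{equation}
which lies in $[0,d)$. If $T>0$, there are positive constants $c_1$ and $c_2$, independent of $n$, such that for all sufficiently large $n$
\begin{equation}
c_1\,n^{-2/\lceil T\rceil}\le\eps_n(V)\le c_2\,n^{-2/(\lfloor T\rfloor+1)}.
\label{staircase}
\end{equation}
Here $\lceil T\rceil$ and $\lfloor T\rfloor$ denote $T$ rounded up and down, so \emph{the two exponents coincide whenever $T$ is not an integer}. The upper bound also holds for $T=0$. If all $r_i>1$, then
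\begin{equation}
\eps_n(V)=0\qquad\text{for } n\ge2d,
\label{free}
\end{equation}
although this infimum is not attained. The lower bound is derived in Appendix~\ref{appC}. The protocols are constructed in Appendix~\ref{appD}, and they satisfy Eq.~(\ref{target}) exactly.

Every positive-definite covariance is therefore attainable, at a total cost as close as desired to $I(a)$. For noninteger $T$, coming within $\eps$ of it takes
\begin{equation}
\log_2 n=\tfrac12\lceil T\rceil\log_2(1/\eps)+{\cal O}(1)
\end{equation}
bits of memory.

The exponents can be understood as follows. Regulating $k$ directions at once takes $k$ counters. If each has a range $L$, there are $n\sim L^k$ states, and the cost is of order $L^{-2}\sim n^{-2/k}$. One might expect $k$ to be the number of directions with $r_i<1$. However, the protocol can regulate different directions at different times. Direction $i$ needs a counter during a fraction $1-r_i$ of the time, so $k$ counters suffice if $T<k$. The content of the lower bound is that no other organization of the memory gives a better exponent.

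As an example, take the obstacle problem of Ref.~\cite{gutierrez2021}, where $O$ consists of the path length and the number of visits to a node. Suppose that both means are kept and the whole covariance is to be scaled down, $V=r\Sigma$, so that $T=2(1-r)$. The least excess cost is of order $n^{-2}$ for $1/2<r<1$, and of order $n^{-1}$ for $0<r<1/2$. The threshold $r=1/2$ is the same for every network and every tilting. With $d$ observables there are thresholds at $r=1/d,2/d,\dots,(d-1)/d$.

\section{Optimal weight distributions with prescribed current fluctuations}
\label{flows}

For flows one prescribes means and covariances per time step, which corresponds to the $s$- and $ss$-ensembles of Ref.~\cite{gutierrez2021}. Equations~(\ref{staircase}) and (\ref{free}) remain valid when $V$, $\Sigma$ and $\eps_n$ are all measured per step (see Appendix~\ref{appE}). They apply, for instance, to the pair formed by a global and a local current on a spatial network.

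The exact law also has an application to general topologies. Consider the net current through a bidirectional link between nodes $0$ and $j$, whose removal leaves the network strongly connected. We require its mean to vanish. Let $\sigma^2$ be its variance per step under the Doob transform that achieves this. If all links entering $0$ are marked, a cycle can cross the link only in its first and last steps, and in opposite directions. Its net current is thus $-1$, $0$ or $1$, whatever the rest of the network is like. The least excess cost per step of reducing the variance to $r\sigma^2$ then satisfies
\begin{equation}
\lim_{n\to\infty}n^2\eps_n=\sigma^2\,\Phi(r).
\label{current}
\end{equation}

For the standard random walk on an undirected network with $N_L$ links, the mean current is already zero and $\sigma^2$ is explicit. Let ${\cal R}$ be the effective resistance between $0$ and $j$ when all links are unit resistors. A walk from $j$ first enters $0$ through the direct link with probability ${\cal R}$ \cite{doyle1984}. If node $0$ has degree $k_0$, the net current of a cycle is therefore $+1$ with probability $(1-{\cal R})/k_0$, and $-1$ with the same probability. The mean cycle length is $2N_L/k_0$, which gives $\sigma^2=(1-{\cal R})/N_L$. The topology enters the optimal cost only through this number.

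\section{Discussion}

We have extended the large-deviation design of paths and weights from mean values to means and covariances chosen independently. The Doob transform remains the building block, since protocols that switch among Doob transforms reach the optimal exponent in Eq.~(\ref{staircase}) and the optimal constant in Eq.~(\ref{exact}). The additional resource is memory. A fixed amount suffices to increase fluctuations at negligible cost, while the amount needed to decrease them is governed by the single number $T$.

Some limits of these results should be stated. The fluctuations that we control are those accumulated over many cycles, and the protocols relax more slowly as their excess cost decreases. The cost counts the changes in the weights used in each memory state, and does not charge for operating the memory. At integer $T$ we have only bracketed the exponent. The exact prefactor is established for three-valued observables, while for other bounded observables Eq.~(\ref{bounded}) is only a lower bound. The corresponding trade-offs for higher cumulants remain open.

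\begin{thebibliography}{99}
\bibitem{gutierrez2021} R. Guti\'errez and C. P\'erez-Espigares, ``Generalized optimal paths and weight distributions revealed through the large deviations of random walks on networks,'' Phys. Rev. E \textbf{103}, 022319 (2021), arXiv:2010.11219.
\bibitem{jack2010} R. L. Jack and P. Sollich, ``Large deviations and ensembles of trajectories in stochastic models,'' Prog. Theor. Phys. Supp. \textbf{184}, 304 (2010).
\bibitem{chetrite2015a} R. Chetrite and H. Touchette, ``Nonequilibrium Markov processes conditioned on large deviations,'' Ann. Henri Poincar\'e \textbf{16}, 2005 (2015).
\bibitem{chetrite2015b} R. Chetrite and H. Touchette, ``Variational and optimal control representations of conditioned and driven processes,'' J. Stat. Mech. P12001 (2015).
\bibitem{cloete2026} D. W. H. Cloete and H. Touchette, ``Stochastic optimisation method for estimating large deviations,'' arXiv:2609.24473 (2026).
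\bibitem{todorov2009} E. Todorov, ``Efficient computation of optimal actions,'' Proc. Natl. Acad. Sci. USA \textbf{106}, 11478 (2009).
\bibitem{guex2018} G. Guex, I. Kivim\"aki, and M. Saerens, ``Randomized optimal transport on a graph: framework and new distance measures,'' arXiv:1806.03232 (2018).
\bibitem{le2026} T. Le, R. van der Burg, B. Heidergott, I. Lindner, and A. Zocca, ``Random walks with traversal costs: Variance-aware performance analysis and network optimization,'' arXiv:2603.26414 (2026).
\bibitem{brandes2010} T. Brandes, ``Feedback control of quantum transport,'' Phys. Rev. Lett. \textbf{105}, 060602 (2010).
\bibitem{wagner2017} T. Wagner \emph{et al.}, ``Strong suppression of shot noise in a feedback-controlled single-electron transistor,'' Nat. Nanotechnol. \textbf{12}, 218 (2017).
\bibitem{jordan2004} A. N. Jordan and E. V. Sukhorukov, ``Transport statistics of bistable systems,'' Phys. Rev. Lett. \textbf{93}, 260604 (2004).
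\bibitem{chien1970} T. M. Chien, ``Upper bound on the efficiency of dc-constrained codes,'' Bell Syst. Tech. J. \textbf{49}, 2267 (1970).
\bibitem{justesen1982} J. Justesen, ``Information rates and power spectra of digital codes,'' IEEE Trans. Inf. Theory \textbf{28}, 457 (1982).
\bibitem{berry2002} R. A. Berry and R. G. Gallager, ``Communication over fading channels with delay constraints,'' IEEE Trans. Inf. Theory \textbf{48}, 1135 (2002).
\bibitem{leighton2026} M. P. Leighton, J. M. Betancourt, T. Emonet, B. B. Machta, and M. C. Abbott, ``Passive entropy rate bounds the information required for feedback control,'' arXiv:2607.16639 (2026).
\bibitem{olamaei2026} B. Olamaei, F. Meier, C. Budroni, P. Bakhshinezhad, and G. Vitagliano, ``Least variable quantum counting processes,'' arXiv:2608.26240 (2026).
\bibitem{doyle1984} P. G. Doyle and J. L. Snell, \emph{Random Walks and Electric Networks} (Mathematical Association of America, Washington, DC, 1984).
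\bibitem{asmussen2003} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed. (Springer, New York, 2003).
\bibitem{krylov1980} N. V. Krylov, \emph{Controlled Diffusion Processes} (Springer, New York, 1980).
\bibitem{aurenhammer1998} F. Aurenhammer, F. Hoffmann, and B. Aronov, ``Minkowski-type theorems and least-squares clustering,'' Algorithmica \textbf{20}, 61 (1998).
\end{thebibliography}

\appendix

\section{Doob transforms and long-time covariances}
\label{appA}

We collect here the standard tools used in the other appendices.

\subsection{Link weights}

Let $z_i$ be the sum, over all walks that start at $i$ and stop at the first marked link, of the product of the factors $\Pi_{ji}e^{-s\cdot\hat o(j\leftarrow i)}$ of their links. Then $z_0=e^{\varphi(s)}$, and all $z_i$ are finite because every node can be reached from the source without using a marked link. Assign to an unmarked link the weight $\Pi_{ji}e^{-s\cdot\hat o(j\leftarrow i)}z_j/z_i$, and to a marked link the same expression with $z_j$ replaced by $1$. Decomposing $z_i$ according to the first step shows that these are transition probabilities. Their product along a cycle telescopes to $Q(\omega)$.

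The function $\psi(y)=\log\av{e^{y\cdot\xi}}_Q=|y|^2/2+{\cal O}(|y|^3)$ is analytic near the origin. For each small vector $b$ there is thus a small $y$ with $\nabla\psi(y)=b$. We write $Q^{b}=Q\,e^{y\cdot\xi-\psi(y)}$, which is the Doob transform with parameter $s-\Sigma^{-1/2}y$. It satisfies
\begin{equation}
\av{\xi}_{Q^b}=b,\qquad \av{\xi\xi^\top}_{Q^b}=\Id+{\cal O}(|b|),\qquad D(Q^b\|Q)=\tfrac12|b|^2+{\cal O}(|b|^3).
\label{Qb}
\end{equation}

\subsection{Covariance of a protocol}

Consider any protocol with $\av{\xi}=0$, and let $b_m=\av{\xi}_m$. The memory chain is irreducible and $\sum_mp_mb_m=0$, so the Poisson equation $h_m-\av{h_{m'}}_m=b_m$ has a solution $h_m\in\mathbb{R}^d$ \cite{asmussen2003}. Define
\begin{equation}
\Delta=h_{m'}-h_m,\qquad \eta=\xi+\Delta .
\end{equation}
The variables $\eta$ of successive cycles have zero mean given the past, so they are uncorrelated. Their sum differs from that of the $\xi$ by a bounded term. Hence
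\begin{equation}
\av{\Delta}_m=-b_m,\qquad R=\av{\eta\eta^\top}.
\label{poisson}
\end{equation}

\subsection{Consequences of a small cost}

Write $D_m=D(P_m\|Q)$. The Gibbs variational inequality states that
\begin{equation}
\av{X}_m\le D_m+\log\av{e^X}_Q
\label{gibbs}
\end{equation}
for any function $X(\omega)$. Choose $t_0>0$ such that $\psi(y)\le|y|^2$ for $|y|\le t_0$. Taking $X=t\,\xi\cdot b_m/|b_m|$ gives $t|b_m|\le D_m+t^2$ for $0<t\le t_0$. We average over $m$ and set $t=\sqrt\eps$, which yields
\begin{equation}
\av{|b_m|}\le2\sqrt\eps\qquad\text{if } \eps\le t_0^2.
\label{drift}
\end{equation}

\section{Exact cost for a single observable}
\label{appB}

The function $J$ of Eq.~(\ref{Phi}) satisfies
\begin{equation}
J(u)=\int_0^{\pi/2}\frac{u\cos\vartheta\,d\vartheta}{1-u\cos\vartheta},\qquad (1-u^2)J'=1+\frac{\pi u}{2}+uJ.
\label{Jid}
\end{equation}
The integral shows that $J'=1+\pi u/2+2u^2+\cdots$ has positive coefficients and diverges as $u\to1$. Since $u^i/(1+\pi u/2)$ is increasing for $i\ge2$, the function $r(u)$ of Eq.~(\ref{Phi}) decreases strictly from $1$ to $0$. With $Z=J'/(uJ)$, the second identity in (\ref{Jid}) turns Eq.~(\ref{Phi}) into
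\begin{equation}
r(u)=1-u^2-\frac1Z,\qquad \Phi=\frac{J^2}{2Z}.
\label{rZ}
\end{equation}
We map $\vartheta\in[-\pi/2,\pi/2]$ onto $x\in[0,1]$, and define two functions $c(x)$ and $g(x)$, by
\begin{equation}
c=u\cos\vartheta,\qquad g=u\sin\vartheta,\qquad dx=\frac{c\,d\vartheta}{2J(1-c)}.
\end{equation}
They are continuous on $[0,1]$, and in its interior
\begin{equation}
c^2+g^2=u^2,\qquad \frac{dg}{dx}=2J(1-c),\qquad \frac{dc}{dx}=-\frac{2Jg(1-c)}{c}.
\label{cg}
\end{equation}

\subsection{Lower bound}

Assume that $|\xi|\le B$, and take any protocol with at most $n$ states and variance ratio $r=r(u)$. Label its states so that $h_1\le h_2\le\cdots$. Set $\lambda=J^2/(2B^2n^2)$ and introduce the increasing slopes $t_m=\sqrt{2\lambda}\,g(m/n)$, $m=0,\dots,n$. By the mean value theorem and Eq.~(\ref{cg}), there is a point $x_m\in[(m-1)/n,m/n]$ such that, with $c_m=c(x_m)$,
\begin{equation}
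\beta_m\equiv\frac{t_m-t_{m-1}}{2}=2\lambda B(1-c_m),\qquad
y_m\equiv\frac{t_m+t_{m-1}}{2}=\sqrt{2\lambda}\,g(x_m)+{\cal O}(n^{-2}).
\end{equation}

Define $f_1=0$ and $f_{m+1}-f_m=t_m(h_{m+1}-h_m)$. As the slopes increase, $f_{m'}-f_m$ is at least $t_m\Delta$ if $m'\ge m$, and at least $t_{m-1}\Delta$ if $m'\le m$. In both cases $f_{m'}-f_m\ge y_m\Delta+\beta_m|\Delta|$. The left-hand side has zero stationary average, so Eq.~(\ref{poisson}) gives
\begin{equation}
\av{\beta_m|\Delta|-y_m\xi}\le0.
\label{kink}
\end{equation}
Next, $B|\Delta|\ge-\xi\Delta$ implies
\begin{equation}
(\xi+\Delta)^2+2B(1-c_m)|\Delta|\ge(1-c_m^2)\xi^2+(\Delta+c_m\xi)^2\ge(1-c_m^2)\xi^2.
\label{square}
\end{equation}
We add the nonpositive quantity (\ref{kink}) to $\eps+\lambda r=\av{D_m+\lambda(\xi+\Delta)^2}$, and use Eqs.~(\ref{square}) and (\ref{gibbs}):
\begin{equation}
\eps+\lambda r\ge\av{D_m+\lambda(1-c_m^2)\xi^2-y_m\xi}\ge-\sum_mp_m\log\big\langle e^{y_m\xi-\lambda(1-c_m^2)\xi^2}\big\rangle_Q .
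\end{equation}
The exponent is uniformly of order $1/n$. Hence minus each logarithm equals
\begin{equation}
\lambda(1-c_m^2)-\tfrac12y_m^2+{\cal O}(n^{-3})=\lambda(1-u^2)+{\cal O}(n^{-3}),
\end{equation}
with an error bound that depends neither on $m$ nor on the protocol. Therefore $\eps\ge\lambda(1-u^2-r)-{\cal O}(n^{-3})$. By Eq.~(\ref{rZ}), this is Eq.~(\ref{bounded}).

\subsection{Optimal protocol}

Now let $\xi\in\{-B,0,B\}$, so that $Q(\xi=\pm B)=1/(2B^2)$. Define $w(x)=1/[Z(1-c)]$. Let $\mu$ be the measure on $[0,1]$ with density $w/c$ and, in addition, an atom of mass $1/(2uJZ)=1/(2J')$ at each end. Changing variables to $\vartheta$ and using Eq.~(\ref{Jid}), we find
\begin{equation}
\int d\mu=\frac{\pi/2+J+uJ'}{JZ}+\frac{1}{uJZ}=1,\qquad \int_0^1w\,dx=\frac{uJ'}{JZ}=u^2.
\label{mass}
\end{equation}
Extend $w$ by zero outside $[0,1]$. Then $dw=-2Jg\,d\mu$. In the interior this follows from Eq.~(\ref{cg}), and at the ends the atoms account for the jumps $\pm1/Z$. An integration by parts gives
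\begin{equation}
\int g^2d\mu=\frac{1}{2J}\int_0^1w\,\frac{dg}{dx}\,dx=\int_0^1w(1-c)\,dx=\frac1Z.
\label{g2}
\end{equation}

Let $p_m$ be the $\mu$-measure of the cell $[(m-1)/n,m/n]$, and $\bar g_m$ the $\mu$-average of $g$ over it. Put $w_m=w(m/n)$ for $0<m<n$, and $w_0=w_n=0$. In state $m$ we use the Doob transform $P_m=Q^{b_m}$, with
\begin{equation}
b_m=-\frac{w_m-w_{m-1}}{2Bn\,p_m}=\frac{J}{Bn}\,\bar g_m .
\end{equation}
Thus $\sum_mp_mb_m=0$, and $q_m^\pm\equiv P_m(\xi=\pm B)=1/(2B^2)+{\cal O}(1/n)$. The memory follows a Metropolis-type rule with fluxes $\Gamma_m=\min(p_mq_m^-,\,p_{m+1}q_{m+1}^+)$, $0<m<n$. After a cycle with $\xi=-B$, it moves from $m$ to $m+1$ with probability $\Gamma_m/(p_mq_m^-)$. After a cycle with $\xi=B$, it moves from $m+1$ to $m$ with probability $\Gamma_m/(p_{m+1}q_{m+1}^+)$. Otherwise it stays where it is. This chain is irreducible and obeys detailed balance with respect to $p_m$, so the mean of $O$ is exactly $a$.

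The Poisson equation is solved by $h_{m+1}-h_m=w_m/(2Bn\Gamma_m)$, since then $p_m\av{\Delta}_m=(w_m-w_{m-1})/(2Bn)=-p_mb_m$. From Eq.~(\ref{poisson}), the variance ratio is
\begin{equation}
r_n(u)=\av{\xi^2}-\frac2n\sum_{m=1}^{n-1}w_m+\frac1n\sum_{m=1}^{n-1}\frac{w_m^2}{2B^2n\Gamma_m}.
\end{equation}
The denominator $2B^2n\Gamma_m$ tends to $w(x)/c(x)$ when $m/n\to x\in(0,1)$. It is bounded away from zero because $w/c\ge1/Z$. Dominated convergence and Eqs.~(\ref{mass}) and (\ref{g2}) give
\begin{equation}
\lim_{n\to\infty}r_n(u)=1-2\int_0^1w\,dx+\int_0^1wc\,dx=1-u^2-\frac1Z=r(u).
\end{equation}
By Eq.~(\ref{Qb}), Jensen's inequality and Eq.~(\ref{g2}), the excess cost is
\begin{equation}
\eps=\frac{J^2}{2B^2n^2}\sum_mp_m\bar g_m^2+{\cal O}(n^{-3})\le\frac{J^2}{2ZB^2n^2}+{\cal O}(n^{-3}),
\label{upperexact}
\end{equation}
uniformly for $u$ in compact subsets of $(0,1)$. Finally, $r_n$ is continuous in $u$ and its limit is strictly decreasing. The intermediate value theorem provides $u_n\to u$ such that $r_n(u_n)=r(u)$ exactly, for all large $n$. Equation~(\ref{upperexact}) at $u_n$, together with the lower bound, proves Eq.~(\ref{exact}).

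\section{Lower bound for several observables}
\label{appC}

Let $k=\lceil T\rceil\ge1$, and take any protocol with at most $n$ states that satisfies Eq.~(\ref{target}). We may assume $\eps\le t_0^2$, as otherwise the bound holds with $c_1=t_0^2$. The process $h_m$ lives on at most $n$ points, and by Eq.~(\ref{drift}) its drift is small. We show that its increments are then essentially confined to $k-1$ directions, which are too few to produce the suppression $T$. The argument is a discrete relative of the Alexandrov-Krylov estimate for diffusions \cite{krylov1980}.

\subsection{A convex function on $n$ points}

For any points $h_1,\dots,h_n\in\mathbb{R}^k$ there are numbers $f_m$, vectors $y_m$ with $|y_m|\le1$, and unit vectors $e_m$ such that, for all $m$ and $m'$,
\begin{equation}
f_{m'}-f_m\ge y_m\cdot(h_{m'}-h_m)+n^{-1/k}\,|e_m\cdot(h_{m'}-h_m)|.
\label{cells}
\end{equation}
It suffices to prove this for distinct points, because coincident points can share their data and a smaller $n$ only strengthens the inequality. Given numbers $f_m$, divide the closed unit ball of $\mathbb{R}^k$ into the convex cells $C_m$ of points $y$ for which $m$ maximizes $y\cdot h_m-f_m$. It is known that the $f_m$ can be chosen so that all cells have equal volume \cite{aurenhammer1998}. To see this, minimize the convex function
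\begin{equation}
\overline{\max_m\,(y\cdot h_m-f_m)}+\frac1n\sum_mf_m,
\end{equation}
where the bar is the uniform average over $y$ in the ball. It is invariant under a common shift of the $f_m$, and it is at least $n^{-1}\sum_mf_m-\min_mf_m-\max_m|h_m|$, so it has a minimum. Its derivative with respect to $f_m$ is $1/n$ minus the volume fraction of $C_m$, and vanishes there.

The isodiametric inequality states that a set has at most the volume of a ball of the same diameter. Each cell thus has diameter at least $2n^{-1/k}$, and, being convex, contains a segment with end points $y_m\pm n^{-1/k}e_m$. Every $y\in C_m$ satisfies $f_{m'}-f_m\ge y\cdot(h_{m'}-h_m)$. Applying this to both end points gives Eq.~(\ref{cells}).

For each set $S$ of $k$ coordinates, we apply Eq.~(\ref{cells}) to the projections onto those coordinates of the solution $h_m$ of the Poisson equation. Taking the stationary average, and using Eqs.~(\ref{poisson}) and (\ref{drift}), we obtain unit vectors $e_{m,S}\in\mathbb{R}^d$, supported on $S$, such that
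\begin{equation}
\av{|e_{m,S}\cdot\Delta|}\le n^{1/k}\av{|b_m|}\le2n^{1/k}\sqrt\eps.
\label{thin}
\end{equation}

\subsection{Number of regulated directions}

Let $\tilde\xi$ equal $\xi$ if $|\xi|\le K$ and zero otherwise. The tail $\rho(K)=\av{|\xi-\tilde\xi|^2}_Q$ vanishes as $K\to\infty$. Define the matrices
\begin{equation}
A_m=\av{\Delta\,\tilde\xi^\top}_m,\qquad G_m=\av{\tilde\xi\,\tilde\xi^\top}_m=\av{\tilde\xi\,\xi^\top}_m .
\end{equation}
Let $\varsigma_m$ be the $k$th largest singular value of $A_m$, and let $U$ be the $d\times k$ matrix of its first $k$ left singular vectors. By the Cauchy-Binet formula, the squares of the ${\cal N}=\binom dk$ maximal minors of $U$ add up to one. The rows in some set $S$ therefore form a matrix with determinant at least ${\cal N}^{-1/2}$ in absolute value. Its singular values are at most one, so each of them is at least ${\cal N}^{-1/2}$. For this $S$,
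\begin{equation}
{\cal N}^{-1/2}\varsigma_m\le\varsigma_m|U^\top e_{m,S}|\le|A_m^\top e_{m,S}|\le K\av{|e_{m,S}\cdot\Delta|}_m .
\end{equation}
As $S$ depends on $m$, we bound the last term by its sum over all $S$. Equation~(\ref{thin}) then gives
\begin{equation}
\av{\varsigma_m}\le2K{\cal N}^{3/2}n^{1/k}\sqrt\eps.
\label{sing}
\end{equation}
Moreover, Pinsker's inequality $\sum_\omega|P_m(\omega)-Q(\omega)|\le\sqrt{2D_m}$ yields, in the trace norm,
\begin{equation}
\av{\|G_m-\Id\|_1}\le\rho(K)+K^2\sqrt{2\eps}.
\label{pinsker}
\end{equation}

Let $F$ be the orthogonal projector onto the eigenvectors of $R$ with $r_i<1$, so that $\av{|F\eta|^2}=\tr F-T$. Let $E_m$ be the orthogonal projector onto the last $d-k+1$ right singular vectors of $A_m$. Then $E_mA_m^\top$ has operator norm $\varsigma_m$, and $\tr(FE_m)\ge\tr F-(k-1)$. Expanding $|F\eta-FE_m\tilde\xi|^2\ge0$, we get
\begin{align}
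\av{|F\eta|^2}_m&\ge2\tr(FE_mG_m)+2\tr(FE_mA_m^\top)-\tr(E_mFE_mG_m)\nonumber\\
&\ge\tr F-(k-1)-3\|G_m-\Id\|_1-2d\,\varsigma_m .
\end{align}
Averaging over $m$ and inserting Eqs.~(\ref{sing}) and (\ref{pinsker}), we arrive at
\begin{equation}
T-(k-1)\le3\rho(K)+\big(3\sqrt2\,K^2+4dK{\cal N}^{3/2}\big)\,n^{1/k}\sqrt\eps .
\label{master}
\end{equation}
The left-hand side is positive. We fix $K$, independently of $n$ and of the protocol, so that $3\rho(K)$ is at most half of it. It follows that $\eps\ge c_1n^{-2/k}$, for every $n$.

\section{Protocols with a prescribed covariance}
\label{appD}

We work in an eigenbasis of $R$ and set $k=\lfloor T\rfloor+1$. We first build modules that remove almost all the fluctuations of at most $k$ coordinates. We then alternate among them so as to fall slightly below the target, and add the missing fluctuations by slow switching.

\subsection{Modules}

Let $S$ be a set of at most $k$ coordinates, and $E_S$ the projector onto them. The parameters of a module are a cutoff $K$ (defining $\tilde\xi$ and $\rho$ as above), a mesh $\delta$ that is the reciprocal of an integer, a gain $\Lambda$, and a large integer $L\ge2K$. The memory states are the vectors $h$ supported on $S$ whose coordinates are multiples of $\delta$ in $[-2L,2L]$. With $\gamma=\Lambda/L^2<1$, state $h$ uses the Doob transform $Q^{\gamma h}$, and is updated to
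\begin{equation}
h'=(1-\gamma)h-\chi(h)\,E_S\big(\tilde\xi-\av{\tilde\xi}_h\big)+\upsilon .
\label{update}
\end{equation}
Here $\chi(h)=1$ if $|h|\le L$ and $\chi(h)=0$ otherwise. The term $\upsilon$ rounds each coordinate at random to a neighboring grid point, without bias. The update never leaves the cube, and we keep only one closed communicating class of states.

Since $\av{h'}_h=(1-\gamma)h$, the stationary mean of $h$ vanishes, and so does $\av{\xi}=\gamma\av{h}$. For the same reason $h$ itself solves the Poisson equation, and the correlations of $\xi$ decay geometrically with ratio $1-\gamma$. Squaring Eq.~(\ref{update}) gives $\av{|h|^2}\le(1-\gamma)^2\av{|h|^2}+K^2+d$. By Markov's inequality,
\begin{equation}
\av{1-\chi}\le\frac{\av{|h|^2}}{L^2}\le\frac{K^2+d}{\Lambda}.
\end{equation}
In terms of $\zeta=\xi-\av{\xi}_h$ and $\zeta'=\xi-\tilde\xi-\av{\xi-\tilde\xi}_h$,
\begin{equation}
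\eta=(\Id-E_S)\zeta+\big[(1-\chi)E_S\zeta+\chi E_S\zeta'+\upsilon\big].
\end{equation}
We have $|\gamma h|\le2\sqrt d\,\Lambda/L$. Therefore, as $L\to\infty$, uniformly in $h$, the conditional covariance of $\zeta$ tends to $\Id$ and $\av{|\zeta'|^2}_h\le\rho(K)+o(1)$. The root mean square of the bracket is thus at most
\begin{equation}
\sqrt{d(K^2+d)/\Lambda}+\sqrt{\rho(K)}+\delta\sqrt d+o(1).
\end{equation}
We choose $K$ large, then $\delta$ small and $\Lambda$ large. By Eq.~(\ref{poisson}), the covariance $R_S$ of the module is then within any preassigned distance of $\Id-E_S$ for all large $L$. The module has at most $(4L/\delta+1)^k$ states, and by Eq.~(\ref{Qb}) its excess cost is ${\cal O}(L^{-2})$.

\subsection{Alternating among modules}

As $T<k$ and all $r_i>0$, there are numbers $\alpha_i\in(0,1)$ with $\alpha_i>1-r_i$ and $\sum_i\alpha_i<k$. For a small $\nu>0$, the vector $\alpha/(1-\nu)$ lies in the polytope of points of $[0,1]^d$ with coordinate sum at most $k$. The vertices of this polytope are the indicator vectors of the sets with $|S|\le k$. Hence there are weights $\nu_S\ge0$ with
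\begin{equation}
\sum_S\nu_S=1-\nu,\qquad\sum_S\nu_SE_S=\operatorname{diag}(\alpha).
\end{equation}
Let $R_0=\nu\Id+\sum_S\nu_SR_S$. With sufficiently accurate modules, $W_*=R-R_0$ is close to $\operatorname{diag}(r_i-1+\alpha_i)$. A closed ball ${\cal B}$ of symmetric matrices centered at $W_*$, with a radius independent of $L$, then consists of positive-definite matrices.

Take $W\in{\cal B}$ and a small $\kappa>0$. We form the disjoint union of the modules with $\nu_S>0$, and add $2d$ states in which the memory does not move. These use the Doob transforms $Q^b$, where $b$ is $\pm\sqrt{\kappa d/(2\nu)}$ times one of the columns of $W^{1/2}$. Let $p$ be the distribution that gives weight $\nu/(2d)$ to each added state, and weight $\nu_S$ to the stationary distribution of module $S$. After each cycle the memory is redrawn from $p$ with probability $\kappa$, and is otherwise updated as before. The resulting chain is irreducible, its stationary distribution is $p$, and $\av{\xi}=0$ exactly.

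A redraw erases all correlations, so the covariance between cycles that are $t$ apart is $(1-\kappa)^t$ times its value without redraws. The correlations within the modules are absolutely summable, and their total contribution tends to $\sum_S\nu_SR_S$ as $\kappa\to0$. The added states contribute $\nu\Id+{\cal O}(\sqrt\kappa)$ at $t=0$, and
\begin{equation}
2\sum_{t\ge1}(1-\kappa)^t\,\frac{\kappa}{2}\,W=(1-\kappa)W
\end{equation}
at the other lags. The long-time covariance of $\xi$ is therefore $R_0+W+{\cal E}(W)$, where ${\cal E}$ is continuous and, at fixed $L$, tends to zero uniformly on ${\cal B}$ as $\kappa\to0$. For small $\kappa$ the map $W\mapsto W_*-{\cal E}(W)$ sends ${\cal B}$ into itself. By Brouwer's theorem it has a fixed point, and there the covariance is exactly $R$.

We may also take $\kappa\le L^{-2}$. The protocol then has excess cost ${\cal O}(L^{-2})$ and at most $2^d(4L/\delta+1)^k+2d$ states. Choosing the largest $L$ allowed by $n$ gives the upper bound in Eq.~(\ref{staircase}). If all $r_i>1$, no modules are needed. We take $\nu=1$ and $W_*=R-\Id$, and the $2d$ added states achieve $R$ at an excess cost ${\cal O}(\kappa)$. Letting $\kappa\to0$ proves Eq.~(\ref{free}).

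\section{From cycles to time steps}
\label{appE}

Let $e^{\theta(s)}$ be the largest eigenvalue of the tilted matrix $\Pi_{ji}e^{-s\cdot\hat o(j\leftarrow i)}$, and let $v=-\nabla\theta(s)$ be the prescribed mean per step. We mark all links entering the source. The eigenvector factors in the Doob transform of this matrix cancel along a cycle, so its cycles have the distribution $Q=P\,e^{-s\cdot O-\theta(s)\ell}$. We apply the previous appendices to this walk, with no further tilting, and to the observable $O-v\ell$. A protocol has mean $v$ per step if and only if this observable has zero mean per cycle.

The process regenerates whenever a cycle starts in a given memory state. The law of large numbers and the central limit theorem for regenerative processes \cite{asmussen2003} convert costs and asymptotic covariances per cycle into those per step, through division by $\av{\ell}$. The cost per step is thus $-s\cdot v-\theta(s)+\eps/\av{\ell}$, where the first two terms form the rate function. The covariance per step, relative to that of the Doob transform, is $R\,\av{\ell}_Q/\av{\ell}$.

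The length has exponential tails under $Q$. The argument leading to Eq.~(\ref{drift}), applied to $\ell-\av{\ell}_Q$, gives $\av{\ell}_Q/\av{\ell}=1+{\cal O}(\sqrt\eps)$. This factor changes none of the conclusions. In Eq.~(\ref{master}) it shifts $T$ by ${\cal O}(\sqrt\eps)$, which is absorbed in the last term. In Appendix~\ref{appD} it adds to ${\cal E}$ a continuous term of order $1/L$ (or $\sqrt\kappa$ if there are no modules), while the radius of ${\cal B}$ stays fixed. In Appendix~\ref{appB} only protocols with $\eps={\cal O}(n^{-2})$ matter. For them the factor shifts the variance ratio by ${\cal O}(1/n)$, and hence $\lambda r$ by ${\cal O}(n^{-3})$, and in the construction it depends continuously on $u$. For the link current of Section~\ref{flows}, $B^{-2}$ is the variance per cycle, which equals $\sigma^2\av{\ell}_Q$. Dividing Eq.~(\ref{exact}) by $\av{\ell}_Q$ gives Eq.~(\ref{current}).

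\end{document}
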